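\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\bC}{\mathbb{C}}\newcommand{\bF}{\mathbb{F}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}\newcommand{\bR}{\mathbb{R}}\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cH}{\mathcal{H}}\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\sm}{\setminus}\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Homological periodicity for complements of closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
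Complements of closures of strata in the symmetric powers of a connected manifold are rationally homologically stable, but on closed manifolds this fails with other coefficients. We prove that their homology with finite coefficients is periodic in a linear range of degrees. The period is explicit, does not depend on the manifold or the degree, and is optimal in general. For surfaces we characterize the periods for every partition, and in odd dimensions we show that the integral homology is periodic.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to extend the rational stability theorem of Kupers and Miller \cite{KM1} to finite coefficients and, in odd dimensions, to integral coefficients, without assuming that the manifold is open. Stability has to be replaced by periodicity, and the main problem is to find the period.

We first fix notation. Manifolds are smooth and without boundary. We regard an element $x$ of $\Sym_n(M)=M^n/\fS_n$ as an effective $0$-cycle, and write $x(A)$ for its total multiplicity on a point or subset $A$ of $M$. Its multiplicities form a partition of $n$, its \emph{type}, and the cycles of type $\mu$ form a stratum $S_\mu(M)$. Let $\lambda=\lambda_1+\dots+\lambda_r$ be a partition of $k$, and let $1^j\lambda$ be obtained by appending $j$ parts equal to $1$. We study the complement $W_{1^j\lambda}(M)$ of the closure of $S_{1^j\lambda}(M)$ as $j$ varies. Parts of $\lambda$ equal to $1$ can be absorbed into $j$, and if there are no other parts the complement is empty. So we assume throughout that $r\geq1$ and all $\lambda_i\geq 2$.

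\begin{definition}
A \emph{$\lambda$-cycle} is a cycle $\lambda_1y_1+\dots+\lambda_ry_r$, where the points $y_i$ need not be distinct. Let $D_n(M)\subset\Sym_n(M)$ be the closed set of those $x$ with $x\geq z$ for some $\lambda$-cycle $z$, and let $W_n(M)$ be its complement.
\end{definition}

Thus $W_{j+k}(M)=W_{1^j\lambda}(M)$, and $W_n(M)=\Sym_n(M)$ for $n<k$. For $\lambda=2$ we get the unordered configuration space $\Conf_n(M)$.

Let $M$ be connected of dimension $d\geq2$. Settling Conjecture F of Vakil and Wood \cite{VW}, Kupers and Miller proved that $H_i(W_{1^j\lambda}(M);\bQ)\cong H_i(W_{1^{j+1}\lambda}(M);\bQ)$ for $i\leq j-1$, or $i\leq j/2-1$ for non-orientable surfaces \cite{KM1}; see also the independent work of Tran \cite{Tr}. The three authors then improved the range to $i\leq j+k-1$ \cite{KMT}. They point out that the integral statement is false for closed manifolds, since $H_1(\Conf_n(S^2);\bZ)=\bZ/(2n-2)$.

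To state our results, let $R$ be a non-zero commutative ring and put
\[f(n)=\begin{cases}
n&\text{if $d\geq3$ and $2$ is invertible in $R$,}\\
n-1&\text{if $d=2$, $n\geq1$ and $R$ is a field of characteristic $0$,}\\
\lfloor n/2\rfloor&\text{otherwise.}\end{cases}\]
Let $a$ be the smallest part of $\lambda$ and put
\[\rho=\left\lfloor\frac{ar-1}{a-1}\right\rfloor,\qquad\text{so that}\qquad r\leq\rho\leq 2r-1.\]
We call a homomorphism $H_i(W_n(M);R)\to H_i(W_{n'}(M);R)$ \emph{compatible} if it commutes with the maps to the homology of the infinite symmetric power $\Sym_\infty(M)$. The letter $Q$ always denotes a positive integer.

\begin{theorem}\label{main}
Let $M$ be any connected manifold of dimension $d\geq2$, and let $i\leq f(n)$.
\begin{enumerate}[(i)]
\item If $\binom Q1,\dots,\binom Q\rho$ vanish in $R$, there is a compatible isomorphism
\[H_i(W_n(M);R)\cong H_i(W_{n+Q}(M);R).\]
\item If the positive integers among $n+1-2i,\dots,n+1$ are invertible in $R$, the transfer $H_i(W_{n+1}(M);R)\to H_i(W_n(M);R)$ is an isomorphism.
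\end{enumerate}
\end{theorem}

Part (ii) contains the rational theorem and is proved by much the same method. The substance is in part (i). For $R=\bZ/p^c$ its hypothesis says that $Q$ is a multiple of
\[p^{\,c+\lfloor\log_p\rho\rfloor}.\]
In particular, mod $p$ homology has period $p$ whenever $p\geq 2r$, however large the parts of $\lambda$ are. This period is best possible, even if one only asks for abstract isomorphisms.

\begin{theorem}\label{sharp}
Let $\ell\geq2$. Suppose either that all parts of $\lambda$ equal $a$ and $\ell$ is prime to $a$, or that $\lambda$ is arbitrary and all prime factors of $\ell$ exceed $k$. If
\[H_i(W_n(S^2);\bZ/\ell)\cong H_i(W_{n+Q}(S^2);\bZ/\ell)\]
for all $i\leq 2k-3$ and all large $n$, then $\ell$ divides $\binom Q1,\dots,\binom Q\rho$.
\end{theorem}

For instance, when $\lambda=2+2$ the mod $3$ homology of $W_n(S^2)$ has least eventual period $9$. For other partitions and small primes, shorter periods can occur. On surfaces we can say exactly when, in terms of one cohomology class on one projective variety. Identify $\Sym_n(S^2)$ with complex projective space $\bP^n$, and let $\zeta$ be the hyperplane class.

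\begin{theorem}\label{surfaces}
For every $\lambda$, every $Q$ and $R=\bZ/\ell$, the following are equivalent.
\begin{enumerate}[(i)]
\item The class $\zeta^Q$ restricts to zero in $H^{2Q}(D_{k+Q-1}(S^2);R)$.
\item For every connected surface $M$ and all $i\leq n/2$ there is a compatible isomorphism $H_i(W_n(M);R)\cong H_i(W_{n+Q}(M);R)$.
\item There is such an isomorphism for $M=S^2$, $i=2k-2$ and all large $n$.
\end{enumerate}
\end{theorem}

The example of $\Conf_n(S^2)$ rules out integral periodicity in general. In odd dimensions it does hold.

\begin{theorem}\label{odd}
There is an integer $Q$, depending only on $\lambda$, such that for every connected manifold $M$ of odd dimension $d\geq3$, every $R$ (including $\bZ$) and all $i\leq f(n)$, there is a compatible isomorphism $H_i(W_n(M);R)\cong H_i(W_{n+Q}(M);R)$.
\end{theorem}

One cannot always take $Q=1$ here; see Example \ref{s3}. We do not determine the least $Q$ in Theorem \ref{odd}, nor an analogue of Theorem \ref{surfaces} in higher dimensions.

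The closest earlier work concerns the partition $\lambda=2$. Eventual periodicity of the mod $p$ homology of configuration spaces was found by Nagpal \cite{Na} and Cantero--Palmer \cite{CP}; see also \cite{NS,Gu}. Kupers and Miller \cite{KM4} showed that $Q$ is a period of the mod $\ell$ homology when $\ell$ divides $2Q$, and that the integral homology is stable in odd dimensions. Himes \cite{Hi} constructed mod $p$ stabilization maps for configuration spaces of closed manifolds. For other partitions, integral stability on \emph{open} manifolds was proved for surfaces in \cite{KMT} and for partitions with equal parts in \cite{KM2}; see also \cite{KM5}.

Our method is to add $Q$ points near a base point of $M$. This may land in the discriminant, but a count shows that at most $\rho$ of the new points can be responsible. A parametrized Borsuk--Ulam argument, in the spirit of \cite{Do2}, then moves the new points homologically so that none is. The cell computation behind it is a variant of those of Fuks \cite{Fu} and Vassiliev \cite{Va}, which were applied to equipartition problems in \cite{KHA,BZ}.

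\subsection{Outline}
Section \ref{secopen} treats open manifolds. In Section \ref{secpunct} we use puncturing to reduce periodicity to the construction of a chain map. Section \ref{secBU} contains the Borsuk--Ulam lemma, and Section \ref{secmain} completes the proof of Theorem \ref{main}. Theorems \ref{odd}, \ref{surfaces} and \ref{sharp} are proved in Sections \ref{secodd}, \ref{secsurf} and \ref{secsharp}. Coefficients are in $R$ unless indicated.

\section{The case of open manifolds}\label{secopen}

Three observations will be used repeatedly. A subcycle of an element of $W_n$ is again outside the discriminant. Adding a simple point outside the support takes $W_n$ to $W_{n+1}$. Merging points takes $D_n$ to $D_n$.

Let $N$ be a non-compact connected manifold of dimension $d\geq2$. Pushing $N$ off a neighbourhood of a proper ray gives an embedding $e\colon N\sqcup\bR^d\to N$ such that $e|_N$ is isotopic to the identity, by an isotopy supported near the ray. The stabilization map is $t(x)=e(x)+e(0)$. In this section we prove the following input for the closed case.

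\begin{proposition}\label{open}
The map $t_*\colon H_i(W_n(N))\to H_i(W_{n+1}(N))$ is an isomorphism for $i\leq f(n)$.
\end{proposition}

We follow the stratification argument of \cite{KMT}, replacing Poincar\'e duality by the second of the following known results.
\begin{enumerate}[(A)]
\item Proposition \ref{open} holds for $\Conf_n(N)$. This is due to \cite{Se,Ch,Kn,KM3,CP}, and is recorded in this form as Theorem 2.1 of \cite{KM4}.
\item For $d\geq2$ and $m\geq1$, the space $\Sym_m(S^d)/\Sym_{m-1}(S^d)$ is $(d+2m-3)$-connected \cite[Theorem 5.1]{Ka}.
\end{enumerate}

We also need transfers. If a finite group $\Gamma$ acts smoothly on a manifold $Y$, then $|\mathrm{Sing}\,Y|\to Y$ is an equivariant homotopy equivalence, so the coinvariants $C_*(Y)_\Gamma$ of the singular chains compute $H_*(Y/\Gamma)$. Apply this to the preimage of $W_n(M)$ in $M^n$. Deleting $l$ coordinates in all possible ways and summing defines a chain map, natural for open embeddings, which induces $\tau_l\colon H_*(W_n(M))\to H_*(W_{n-l}(M))$. On $N$ the added point is either kept or deleted, so
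\begin{equation}\label{dold}\tau_l\,t_*=t_*\tau_l+\tau_{l-1},\qquad\tau_0=\mathrm{id}.\end{equation}
The same holds for the symmetric powers of any manifold, with $t$ adding a base point.

For a locally closed subset $Z$ of a space, write $h_*(Z)=H_*(V,V\sm Z)$, where $V$ is any open set containing $Z$ as a closed subset. By excision this is independent of $V$. If $Z'\subset Z$ is relatively open, there is a long exact sequence
\[\cdots\to h_*(Z')\to h_*(Z)\to h_*(Z\sm Z')\to\cdots.\]

\begin{proof}[Proof of Proposition \ref{open}]
By Lemma 2.2 of \cite{Do}, the relations \eqref{dold} imply that $t_*$ is injective. Let $Z\subset W_{n+1}(N)$ be the complement of the image of the open embedding $W_n(N)\times\bR^d\to W_{n+1}(N)$ induced by $e$. We must show $h_i(Z)=0$ for $i\leq f(n)$. By the long exact sequence, it suffices to do so for $Z\cap S_\mu$, for each stratum $S_\mu=S_\mu(N)$ of $W_{n+1}(N)$. Write $\mu=1^j\nu$, where $\nu$ has no $1$'s, and let $u=n+1-j$ be the sum of the parts of $\nu$.

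An equivariant tubular neighbourhood in $N^{n+1}$ gives a neighbourhood of $S_\mu$ which is a bundle of cones, pulled back from $S_\nu(N)$. Its fibre is the product, over the parts $m$ of $\nu$, of the cones of cycles in $\Sym_m(\bR^d)$ with centre of mass $0$. By (B), the local homology of such a cone at its apex vanishes below degree $2m-2\geq m$. Hence there is a relative Serre spectral sequence
\[H_p(S_\mu,S_\mu\sm Z;\cH_q)\Longrightarrow h_{p+q}(Z\cap S_\mu),\]
in which $\cH_q$ is pulled back from $S_\nu(N)$ and is zero for $q<u$. If $j=0$ then $u>f(n)$ and we are done.

Suppose $j\geq1$. We may restrict the bundle $S_\mu\to S_\nu(N)$ to $S_\nu(e(N))\simeq S_\nu(N)$. There $(S_\mu,S_\mu\sm Z)$ is a pair of bundles. Over a cycle $y$ far from the ray, the inclusion of fibres is the stabilization map $\Conf_{j-1}(N\sm y)\times\bR^d\to\Conf_j(N\sm y)$. By (A) and a second Serre spectral sequence, the displayed groups vanish for $p\leq f(n-u)$. So $h_i(Z\cap S_\mu)=0$ for $i\leq f(n-u)+u$, and this number is at least $f(n)$.
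\end{proof}

\section{Reduction to open manifolds by puncturing}\label{secpunct}

In this section we isolate what has to be constructed in order to prove periodicity. The puncturing argument is due to Randal-Williams \cite[Section 9]{RW}, and is used in a similar way in \cite{KM1,KM4}.

Let $M$ be connected of dimension $d\geq2$. Fix a chart $\bR^d\subset M$ with origin $o$, let $\Delta_\eps$ be the open ball of radius $\eps$ about $o$, and let $\Delta=\Delta_1$. The letter $P$ will denote a finite subset of $M\sm\bar\Delta$. By a \emph{natural map} between diagrams of chain complexes indexed by a poset, such as the poset of all $P$, we mean a morphism in the derived category of such diagrams.

\begin{lemma}\label{compare}
Let $Y\subset\Sym_n(M)$ and $Y'\subset\Sym_{n'}(M)$ be open, and let $Y_P$ and $Y'_P$ be the subsets of cycles avoiding $P$. Suppose that for all $P\neq\emptyset$ a natural map $C_*(Y_P)\to C_*(Y'_P)$ is bijective on $H_i$ for $i<q$, and surjective (respectively bijective) on $H_q$. Then the same holds for $P=\emptyset$.
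\end{lemma}

\begin{proof}
Choose a finite set $P_0$ with more than $\max(n,n')$ elements. The open sets $Y_{\{y\}}$ with $y\in P_0$ cover $Y$, and their intersections are the $Y_P$ with $\emptyset\neq P\subset P_0$. The same is true for $Y'$. So the mapping cone $K(P)$ has a Mayer--Vietoris spectral sequence
\[E^1_{p,i}=\bigoplus_{P\subset P_0,\ |P|=p+1}H_i(K(P))\Longrightarrow H_{p+i}(K(\emptyset)),\qquad p\geq0.\]
The rows $i\leq q$ vanish. Hence $H_i(K(\emptyset))=0$ for $i\leq q$, and $H_{q+1}(K(\emptyset))$ is generated by the images of the groups $H_{q+1}(K(\{y\}))$. In the bijective case the connecting homomorphism vanishes on these groups, and therefore on $H_{q+1}(K(\emptyset))$.
\end{proof}

\begin{definition}\label{defstab}
A \emph{$Q$-fold stabilization} is a natural map
\[T\colon C_*(W_n(M\sm P))\to C_*(W_{n+Q}(M\sm P))\]
with the following properties.
\begin{enumerate}[(a)]
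\item On homology classes coming from $W_n(M\sm(P\cup\bar\Delta))$, it is given by adding $Q$ distinct points of $\Delta$.
\item For $P=\emptyset$, the map $T_*$ is compatible in all degrees.
\end{enumerate}
\end{definition}

\begin{proposition}\label{criterion}
A $Q$-fold stabilization induces isomorphisms $H_i(W_n(M))\cong H_i(W_{n+Q}(M))$ for $i\leq f(n)$.
\end{proposition}

\begin{proof}
Let $P\neq\emptyset$ and $N=M\sm P$. Define $e$ using a ray from $o$ to a puncture, in such a way that $e(N)$ misses $\bar\Delta$. Since $e|_N$ is isotopic to the identity, property (a) gives $T_*=T_*e_*^Q=t_*^Q$ on $H_*(W_n(N))$. Now apply Proposition \ref{open} and Lemma \ref{compare}.
\end{proof}

\begin{remark}
No degrees are lost in this argument. If, for a particular $\lambda$ and $R$, the punctured manifolds $M\sm P$ have a stable range better than $f$, then our periodicity isomorphisms for $M$ hold in that range too.
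\end{remark}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The hypothesis for $i$ implies the hypothesis for smaller degrees, so by Lemma \ref{compare} we may assume that $M$ is open. Filter $H_i(W_n(M))$ by the images of the groups $H_i(W_w(M))$ for $0\leq w\leq n$. By \eqref{dold}, $\tau_1t_*$ preserves this filtration and acts on the $w$th subquotient as $n+1-w$. By Proposition \ref{open} the subquotient is zero for $w>2i$. So $\tau_1t_*$ is invertible. Since $t_*$ is invertible, so is $\tau_1$.
\end{proof}

\section{A parametrized Borsuk--Ulam lemma}\label{secBU}

Let $F$ be the space of ordered configurations $b=(b_1,\dots,b_Q)$ of distinct points in the square $(-1,1)^2$, and let $C=F/\fS_Q$. Throughout this section $s\geq0$ is an integer such that $\binom Q1,\dots,\binom Qs$ vanish in $R$. In particular $s<Q$. Our aim is the following.

\begin{proposition}\label{BU}
Let $X$ be metrizable, and let $B_1,\dots,B_Q\subset X\times F$ be closed sets which $\fS_Q$ permutes according to their indices. Suppose that no point lies in more than $s$ of them. Let $G\subset X\times C$ be the image of the complement of $\bigcup B_l$, and put $G_U=G\cap(U\times C)$ for $U\subset X$. Then there is a map
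\[\sigma\colon C_*(U)\to C_*(G_U),\]
natural in $U$, whose composite with $C_*(G_U)\to C_*(U\times C)$ is the natural map induced by $x\mapsto(x,b)$, for any fixed $b\in C$.
\end{proposition}

Let $\xi=F\times_{\fS_Q}\bR^Q$ be the permutation bundle over $C$, and let $\cO$ be its orientation system over $R$, which is given by the sign representation. The first coordinates $g_l$ of the points $b_l$ define a section $g$ of $\xi$. It is transverse to the zero section, and its zero set $E_0\cong\bR^Q$ consists of the configurations on the vertical axis. Let $\theta_0\in H^Q(C,C\sm E_0;\cO)$ be the pullback of the Thom class along $g$. Finally, let $E\supset E_0$ be the closed set of configurations for which all $g_l\geq0$ and at most $s$ of the $g_l$ are positive.

\begin{lemma}\label{cycle}
There is a class $c\in H_Q(C,C\sm E;\cO)$ with $\langle\theta_0,c\rangle=1$.
\end{lemma}

\begin{proof}
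Pairing with $\theta_0$ is an isomorphism $H_Q(C,C\sm E_0;\cO)\cong R$. By duality in the oriented $2Q$-manifold $C$, we therefore need the restriction $H^Q_c(E;\cO)\to H^Q_c(E_0;\cO)$ to be onto.

Decompose $E$ according to the number of points on the axis and the numbers of points on the successive occupied vertical lines to its right. The pieces are open cells, of dimension $Q$ plus the number of these further lines. So $E_0$ is the only cell of dimension $Q$. The cells of dimension $Q+1$ are $E_1,\dots,E_s$, where $E_l$ has $Q-l$ points on the axis and $l$ points on one other line. It suffices to show that the cellular coboundary of $E_0$ is zero.

A point of $E_0$ is approached by $\binom Ql$ sheets of $E_l$, one for each choice of the $l$ points which leave the axis. Let $v_1,\dots,v_Q$ be the second coordinates of the points and let $v_0>0$ be the position of the extra line. The forms $dv_1\wedge\dots\wedge dv_Q$ and $dv_0\wedge dv_1\wedge\dots\wedge dv_Q$ transform by the sign under relabelling, so they are $\cO$-twisted orientations of $E_0$ and $E_l$. With these orientations all sheets contribute the same sign. The incidence number is thus $\pm\binom Ql$, which is zero in $R$.
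\end{proof}

\begin{proof}[Proof of Proposition \ref{BU}]
Choose an invariant metric on $X\times F$. Let $\delta_l$ be the minimum of $1$ and the distance to $B_l$, and let $\delta$ be the $(s+1)$st smallest of $\delta_1,\dots,\delta_Q$. By hypothesis $\delta>0$. The functions
\[\phi_l=\max(0,1-\delta_l/\delta)\]
define a continuous section $\phi$ of $\xi$ over $X\times C$. At each point at most $s$ of them are non-zero, and $\phi_l=1$ on $B_l$.

Let $Z\subset X\times C$ be the closed set where $g=\phi$. Then $Z\subset X\times E$. Also $Z\subset G$, because $g_l<1$ everywhere. Let $\theta\in C^Q(X\times C,(X\times C)\sm Z;\cO)$ be the pullback of a Thom cocycle along $g-\phi$, and represent $c$ by a relative cycle. Define $\sigma$ as the zigzag
\[C_*(U)\xrightarrow{\times c}C_{*+Q}(U\times C,(U\times C)\sm Z;\cO)\xleftarrow{\ \simeq\ }C_{*+Q}(G_U,G_U\sm Z;\cO)\xrightarrow{\cap\theta}C_*(G_U).\]
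The middle arrow is a quasi-isomorphism by excision, and all three are natural in $U$.

The composite into $C_*(U\times C)$ is $\alpha\mapsto(\alpha\times c)\cap\theta$, where we now only need that $\theta$ is a cocycle relative to $X\times(C\sm E)$. None of the sections $g-v\phi$ with $0\leq v\leq1$ has a zero on that set. So, relative to it, $\theta$ is cohomologous to the pullback of $\theta_0$. The composite is therefore naturally chain homotopic to $\alpha\mapsto\alpha\times(c\cap\theta_0)$, up to a universal sign which we absorb into $\sigma$. By Lemma \ref{cycle}, $c\cap\theta_0$ is homologous to a point of the connected space $C$.
\end{proof}

\section{The proof of periodicity}\label{secmain}

By Proposition \ref{criterion}, Theorem \ref{main}(i) follows from the next statement.

\begin{proposition}\label{exists}
If $\binom Q1,\dots,\binom Q\rho$ vanish in $R$, then a $Q$-fold stabilization exists for every $n\geq0$.
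\end{proposition}

For use in Section \ref{secsharp} we work slightly more generally. For $1\leq m\leq k$, let $W_n^{<m}$ be the open subset of $W_n$ on which $x(o)<m$. Note that $W^{<k}_n=W_n$. For $0<\eps<1$, let $x^\eps$ be the cycle obtained from $x$ by moving all points of $\bar\Delta_\eps$ to $o$, and put
\[X=\{(x,\eps)\in\Sym_n(M)\times(0,1)\mid x^\eps\in W_n^{<m}(M)\}.\]
Let $X_P\subset X$ be the subset where $x$ avoids $P$, and $X'_P$ the subset where $x$ avoids $P\cup\bar\Delta$.

\begin{lemma}\label{radius}
The projection $X_P\to W^{<m}_n(M\sm P)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
If $(x',\eps')$ is close to $(x,\eps)$, then $x^\eps$ is obtained from $(x')^{\eps'}$ by moving and merging points, and $x'(\bar\Delta_{\eps'})\leq x(\bar\Delta_\eps)$. So $X$ is open. Since merging preserves $D_n$, the set of $\eps$ with $(x,\eps)\in X$ is an initial interval of $(0,1)$, and it is non-empty exactly when $x\in W_n^{<m}(M)$. A partition of unity gives a section, and linear interpolation in $\eps$ deforms $X_P$ onto it.
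\end{proof}

Embed the square $(-1,1)^2$ in $\Delta\sm\{o\}$ and define
\[\Phi\colon X\times C\to\Sym_{n+Q}(M),\qquad\Phi(x,\eps,b)=x+\eps b_1+\dots+\eps b_Q,\]
where $\eps b_l\in\Delta_\eps$ is the point $b_l$ rescaled in the chart. This does not change the multiplicity at $o$. Consider the closed sets
\[B_l=\{(x,\eps,b)\in X\times F\mid\Phi(x,\eps,b)\in D_{n+Q}(M)\text{ and }x(\eps b_l)\geq a-1\}.\]

\begin{lemma}\label{count}
Outside $\bigcup B_l$, the map $\Phi$ takes values in $W^{<m}_{n+Q}(M)$. No point lies in more than $\min\big(\rho,\lfloor\frac{m-1}{a-1}\rfloor\big)$ of the sets $B_l$.
\end{lemma}

\begin{proof}
Suppose that $\Phi(x,\eps,b)\geq z$ for a $\lambda$-cycle $z$. Let $v\leq r$ be the number of indices $l$ with $z(\eps b_l)>0$. We have $v\geq1$, since $x\not\geq z$. For each such index $x(\eps b_l)\geq z(\eps b_l)-1\geq a-1$, so our point lies in $B_l$. This proves the first claim.

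Suppose the point lies in exactly $s$ of the sets. At the $v$ places just considered, $x-z\geq-1$. At the other $s-v$ places, $x-z\geq a-1$. Everywhere else $x-z\geq0$. Hence
\[x(\bar\Delta_\eps)-z(\bar\Delta_\eps)\geq(s-v)(a-1)-v.\]
The left side is negative, for otherwise $x^\eps$ would dominate the $\lambda$-cycle $z^\eps$. Therefore $s(a-1)\leq av-1\leq ar-1$, which means $s\leq\rho$. Finally, $s(a-1)\leq x(\bar\Delta_\eps)\leq m-1$.
\end{proof}

Suppose that $\binom Ql=0$ in $R$ for $1\leq l\leq\min(\rho,\lfloor\frac{m-1}{a-1}\rfloor)$. Then Proposition \ref{BU} applies, and we get a natural map
\begin{equation}\label{T}
T\colon C_*(W^{<m}_n(M\sm P))\xleftarrow{\ \simeq\ }C_*(X_P)\xrightarrow{\ \sigma\ }C_*(G_{X_P})\xrightarrow{\ \Phi\ }C_*(W^{<m}_{n+Q}(M\sm P)).
\end{equation}

\begin{proof}[Proof of Proposition \ref{exists}]
Take $m=k$ in \eqref{T}. Since $G_{X'_P}=X'_P\times C$, the restriction of $T$ to $X'_P$ is induced by $\Phi(-,b)$ for a fixed $b$. This gives (a). The composite of $T$ with the inclusion into $\Sym_{n+Q}(M)$ factors through $C_*(X\times C)$, so it too is induced by $\Phi(-,b)$. In the symmetric power this map is homotopic to $x\mapsto x+Q\cdot o$, which gives (b).
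\end{proof}

\section{The proof for manifolds of odd dimension}\label{secodd}

In this section $d$ is odd and we prove Theorem \ref{odd}. In \cite{KM4}, a stabilization map over $\bZ[1/2]$ for configuration spaces is obtained from the fact that the link of a double point has torsion homology. We use the same fact to bound the order of the obstruction to an integral stabilization, and then kill the obstruction with Proposition \ref{BU}.

Let $A$ be the largest part of $\lambda$. The \emph{heavy part} of a cycle is its restriction to the points of multiplicity at least $A$. Put $L=A(2r+k)$, and let $W^+_n(M)$ be the open set of cycles whose heavy part has degree less than $L$.

If $x\in W_n(M)$ then $\sum_y\lfloor x(y)/A\rfloor<r$, so its heavy part has degree less than $2Ar$. In particular $W_n\subset W_n^+$. Take $m=k$ in Section \ref{secmain}. For $(x,\eps)\in X$ we have $x(\bar\Delta_\eps)<k$, so fewer than $k$ of the new points meet the support of $x$. Each of these raises the degree of the heavy part by at most $A$. Thus $\Phi$ takes values in $W^+_{n+Q}(M)$.

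\begin{lemma}\label{exponent}
There is an integer $\ell\geq2$, depending only on $\lambda$, such that for all $n$ multiplication by $\ell$ is zero as a natural self-map of $K_n(P)=C_*(W_n^+(M\sm P),W_n(M\sm P);\bZ)$.
\end{lemma}

\begin{proof}
Every cycle in $W_n^+\sm W_n$ has non-zero heavy part. Under a small perturbation of a cycle, either the degree of the heavy part drops, or it stays the same and its type is refined. So $W_n^+\sm W_n$ has a filtration by relatively open sets whose differences $Z$ are the sets where the heavy part has a given type. The number of steps is bounded in terms of $L$, and exponents multiply in exact triangles. It thus suffices to show that $2\cdot u!$ kills the complex computing $h_*(Z)$, naturally in open subsets of $Z$, where $u<L$ is the degree of the heavy part on $Z$.

The addition map $\Sym_u(M)\times\Sym_{n-u}(M)\to\Sym_n(M)$ is a local homeomorphism at pairs with disjoint supports. Splitting off the heavy part is a section of it over $Z$, and such a section extends to a neighbourhood of $Z$. By excision we may therefore regard $Z$ as a subset of the product. Let $\tilde Z$ be its preimage under
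\[\pi\colon M^u\times\Sym_{n-u}(M)\to\Sym_u(M)\times\Sym_{n-u}(M).\]
By the transfer, multiplication by $u!$ factors through $\pi_*\colon h_*(\tilde Z)\to h_*(Z)$.

The set $\tilde Z$ is a finite disjoint union of relatively open pieces, according to which of the coordinates $y_1,\dots,y_u$ coincide. As $A\geq2$, each piece lies in some diagonal $\{y_p=y_q\}$. The transposition of $p$ and $q$ fixes this diagonal and acts as $-1$ on its normal bundle, which has odd rank $d$. By the Thom isomorphism it acts as $-1$ on the corresponding summand of $h_*(\tilde Z)$. Since $\pi$ is invariant, $2\pi_*=0$.

Excision, the transfer, the cap product with a Thom cocycle, and the chain homotopy coming from a coboundary between two Thom cocycles are all natural on chains. So this argument applies to the diagrams of complexes, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Take $\ell$ from Lemma \ref{exponent}, and $Q$ such that $\ell$ divides $\binom Q1,\dots,\binom Q\rho$; for example $Q=\ell\cdot\rho!$. For fixed $b$, the map $\Phi(-,b)$ gives a commutative square of diagrams of integral chains
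\[\begin{array}{ccc}
C_*(X'_P)&\longrightarrow&C_*(W_{n+Q}(M\sm P))\\
\downarrow&&\downarrow\\
C_*(X_P)&\longrightarrow&C_*(W^+_{n+Q}(M\sm P)).
\end{array}\]
Let $\omega\colon C_*(X_P,X'_P;\bZ)\to K_{n+Q}(P)$ be the induced map of vertical cofibres. By Proposition \ref{BU} and Lemma \ref{count}, its reduction mod $\ell$ factors through the map $C_*(G_{X_P},G_{X'_P};\bZ/\ell)\to K_{n+Q}(P)/\ell$ induced by $\Phi$. This map is zero, since $\Phi(G)\subset W_{n+Q}(M)$. Hence $\omega$ is $\ell$ times a natural map, and Lemma \ref{exponent} gives $\omega=0$.

The map of cofibres is the obstruction to a diagonal in a commutative square of complexes. So there is a natural map $T\colon C_*(X_P;\bZ)\to C_*(W_{n+Q}(M\sm P);\bZ)$ making both triangles commute in the derived category. The upper triangle gives property (a) and the lower one gives (b). By Lemma \ref{radius}, $T$ is thus a $Q$-fold stabilization over $\bZ$. Tensor with $R$ and apply Proposition \ref{criterion}.
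\end{proof}

\begin{example}\label{s3}
Let $\lambda=3$, $M=S^3$ and $R=\bF_2$, and let $\iota$ be the fundamental class of $\Sym_\infty(S^3)=K(\bZ,3)$. Its square spans $H^6(K(\bZ,3))$, which by \eqref{dold} surjects onto $H^6(\Sym_2(S^3))=\bF_2$. So $\iota^2$ is non-zero on $W_2(S^3)$. By Proposition \ref{exists} with $Q=2$, it is non-zero on $W_n(S^3)$ for all even $n$.

On the other hand, trivialize $TS^3$. Restricting a cycle to a small ball about a variable point gives the scanning map $W_n(S^3)\times S^3\to\Sym_2(S^3)$. It pulls $\iota$ back to $\iota\otimes1+n(1\otimes\eta)$, where $\eta$ generates $H^3(S^3)$. The cube of this class vanishes because $\Sym_2(S^3)$ has dimension $6$. Hence $\iota^2=0$ on $W_n(S^3)$ for odd $n$. So Theorem \ref{odd} is false with $Q=1$.
\end{example}

\section{The proof for surfaces}\label{secsurf}

In this section we prove Theorem \ref{surfaces}. If $M$ is a surface, then $\Sym_n(M)$ is a manifold, and its orientation line at $x$ is the tensor product of the orientation lines of $M$ at the points of $x$, taken with multiplicity. So we may work with compactly supported cohomology, twisted by the orientation system. We orient $\Delta$ and omit the twist from the notation.

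\begin{proof}[Proof that (i) implies (ii)]
We construct a $Q$-fold stabilization. Let $\Delta'=\Delta_{1/2}$. Let $\kappa\colon M\to M$ be a radial map, equal to the identity outside $\Delta$, which collapses $\bar\Delta'$ to $o$ and maps $M\sm\bar\Delta'$ homeomorphically to $M\sm\{o\}$. Identify $S^2$ with $\Delta'\cup\{\infty\}$, and write $\bP=\Sym_{k+Q-1}(S^2)$. Put
\[Y=\{w\in\Sym_{n+Q}(M)\mid w(\bar\Delta')\geq Q\text{ and }\kappa(w)-Q\cdot o\in W_n(M)\}.\]
On $Y$ we have $w(\bar\Delta')\leq k+Q-1$, so there are continuous maps $\pi\colon Y\to W_n(M)$ and $\psi\colon Y\to\bP$ given by
\[\pi(w)=\kappa(w)-Q\cdot o,\qquad\psi(w)=w|_{\Delta'}+\big(k+Q-1-w(\Delta')\big)\cdot\infty.\]
The map $\pi$ is proper.

We claim that $\psi$ takes $Y\cap D_{n+Q}(M)$ into $D_{k+Q-1}(S^2)$. Let $z\leq w$ be a $\lambda$-cycle. Since $\kappa(z)\not\leq\pi(w)$, we have $(w-z)(\bar\Delta')\leq Q-1$. Hence $\psi(w)(\infty)\geq k-z(\Delta')$. So $\psi(w)$ dominates the image of $z$ under the collapse map $M\to S^2$, which proves the claim.

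Let $\bP_\infty\cong\bP^{Q-1}$ be the set of cycles in $\bP$ with multiplicity at least $k$ at $\infty$. It is contained in $D_{k+Q-1}(S^2)$. The set
\[O'=\psi^{-1}(\bP\sm\bP_\infty)=\{w\in Y\mid w(\Delta')\geq Q\}\]
is open in $\Sym_{n+Q}(M)$. By the claim, its open subset $O=\psi^{-1}(W_{k+Q-1}(S^2))$ lies in $W_{n+Q}(M)$. The map $(\pi,\psi)\colon O\to W_n(M)\times W_{k+Q-1}(S^2)$ is proper, and $\pi$ pulls the orientation system of $W_n(M)$ back to that of $O$.

By (i), $\zeta^Q$ lifts to a class $\theta\in H_c^{2Q}(W_{k+Q-1}(S^2))$. Let $T$ be Poincar\'e dual to
\[H_c^*(W_n(M))\to H_c^{*+2Q}(O)\to H_c^{*+2Q}(W_{n+Q}(M)),\]
where the first map is $\alpha\mapsto(\pi,\psi)^*(\alpha\times\theta)$ and the second is extension by zero. Once a cocycle for $\theta$ is chosen, this is defined on cochains. It is natural in $P$, since $w$ avoids $P$ exactly when $\pi(w)$ does.

Over $W_n(M\sm\bar\Delta)$, the map $\pi\colon O\to W_n(M)$ is a product. Its fibre is the connected manifold
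\[O_0=\{v\in\Sym_Q(\Delta')\mid v+(k-1)\cdot\infty\in W_{k+Q-1}(S^2)\},\]
which contains $\Conf_Q(\Delta')$. Since $\zeta^Q$ evaluates to $1$ on the linear subspace $(k-1)\cdot\infty+\Sym_Q(S^2)$, the restriction of $\theta$ to $O_0$ is dual to a point. This gives (a).

After extending by zero to $\Sym_{n+Q}(M)$, we may replace $O$ by $O'$, and $\theta$ by its image in $H^{2Q}_c(\bP\sm\bP_\infty)\cong H^{2Q}(\bP)$. That image is dual to the linear subspace $\{v(o)\geq Q\}$. The map $\psi$ does not alter a cycle near $o$, so it pulls the Thom class of this subspace back to that of $\{w(o)\geq Q\}$. The composite is therefore pullback along $\kappa\colon\Sym_n(M)\to\Sym_n(M)$, followed by the Gysin map of $x\mapsto x+Q\cdot o$. Since $\kappa$ is properly homotopic to the identity, this gives (b). Now apply Proposition \ref{criterion}.
\end{proof}

Clearly (ii) implies (iii).

\begin{proof}[Proof that (iii) implies (i)]
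Call $n\geq k-1$ \emph{good} if the class $\gamma=[\bP^{k-1}]\in H_{2k-2}(\bP^n)$ comes from $W_n(S^2)$. Then $k-1$ is good. Choose a large $Q'$ such that $\ell$ divides $\binom{Q'}l$ for $1\leq l\leq\max(\rho,Q)$. By Proposition \ref{exists}, $k-1+Q'$ is good. By (iii), so is $k-1+Q'+Q$.

For $l>0$ the transfer $\tau_l$ kills the top homology of $\bP^{k-1}$. So \eqref{dold} shows that $\tau_{Q'}$ sends $\gamma\in H_{2k-2}(\bP^{k-1+Q'+Q})$ to $\binom{Q'+Q}{Q}\gamma$, which is $\gamma$ by the choice of $Q'$. Hence $k-1+Q$ is good. This says that $\gamma$ maps to zero in
\[H_{2k-2}(\bP^{k+Q-1},W_{k+Q-1}(S^2))\cong H^{2Q}(D_{k+Q-1}(S^2)),\]
and its image there is $\zeta^Q$.
\end{proof}

\begin{example}
For $\lambda=2$ the variety $D_{Q+1}(S^2)$ is irreducible of dimension $Q$ and degree $2Q$. So (i) says that $\ell$ divides $2Q$, in agreement with \cite{KM4}.

For $Q=1$, condition (i) holds exactly when $\ell$ divides every part of $\lambda$. Necessity is seen by pulling back to $(\bP^1)^r$. For sufficiency, note that $D_k(S^2)$ then lies in the image of the embedding $\bP^{k/\ell}\to\bP^k$, $y\mapsto\ell y$, which pulls $\zeta$ back to $\ell\zeta$.

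If $p$ is prime and the $2^r$ subsums of $\lambda$ differ pairwise by at least $p$, then $D_{k+p-1}(S^2)$ is homeomorphic to $(\bP^1)^r\times\bP^{p-1}$. There $\zeta^p=0$ mod $p$. So $p$ is a period of the mod $p$ homology on all surfaces, however large $r$ is.
\end{example}

\section{Optimality of the period}\label{secsharp}

In this section we prove Theorem \ref{sharp}. Let $R=\bZ/\ell$ and $W_n=W_n(S^2)\subset\bP^n$, and assume that $\lambda$, $\ell$ and $Q$ satisfy the hypotheses of that theorem. The first $r$ binomial coefficients are detected by the degree of the discriminant. The formula for this degree goes back to Hilbert; see \cite{FNR}.

\begin{lemma}\label{first}
The numbers $\binom Q1,\dots,\binom Qr$ vanish in $R$.
\end{lemma}

\begin{proof}
Let $m=k-r$, and let $e_u$ be the number of parts of $\lambda$ equal to $u$. The map $(\bP^1)^r\times\bP^{n-k}\to D_n$ has degree $\prod e_u!$, and pulls $\zeta$ back to $\sum\lambda_i\zeta_i+\zeta_0$. So $D_n$ is irreducible of codimension $m$ and degree
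\[\frac{r!\prod\lambda_i}{\prod e_u!}\binom{n-m}{r}.\]
Under either hypothesis of Theorem \ref{sharp}, the first factor is a unit in $R$. The exact sequence of the pair $(\bP^n,W_n)$ therefore gives $H_{2m-1}(W_n)\cong R/\binom{n-m}r$.

It follows that $\binom jr=0$ in $R$ implies $\binom{j+Q}r=0$ in $R$ for all large $j$. As $\binom jr$ is periodic mod $\ell$, this holds for all $j\geq0$. Thus $\binom Qr,\binom{Q+1}r,\dots,\binom{Q+r-1}r$ vanish, and taking successive differences proves the lemma.
\end{proof}

If all prime factors of $\ell$ exceed $k$, we are done: $Q=0$ in $R$, and $l!$ is a unit for $l\leq\rho<k$. So assume from now on that all parts equal $a$. Suppose for a contradiction that $\binom Qs\neq0$ in $R$ for some $1\leq s\leq\rho$, and take $s$ minimal. By Lemma \ref{first}, $s>r$. Put
\[m=(a-1)s\leq k-1.\]
We will show that $H_{2m-1}(W_n)$ is not eventually $Q$-periodic.

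Let $N$ be $S^2$ or $S^2\sm P$, and let $n\geq m$. The complement of $W_n^{<m}(N)$ in $W_n(N)$ is a non-empty Zariski open subset of a linear subspace of codimension $m$. By the Thom isomorphism,
\begin{equation}\label{thom}
H_i(W_n(N),W_n^{<m}(N))=\begin{cases}0&\text{if }i<2m,\\ R&\text{if }i=2m.\end{cases}
\end{equation}
Let $I_n\subset R$ be the ideal of values of $\zeta^m$ on $H_{2m}(W_n)$. For $N=S^2$ we obtain an exact sequence of finite groups
\begin{equation}\label{ses}
0\to R/I_n\to H_{2m-1}(W_n^{<m})\to H_{2m-1}(W_n)\to0.
\end{equation}

\begin{lemma}\label{onto}
For large $n$ there is a surjection $H_{2m-1}(W_n^{<m})\to H_{2m-1}(W_{n+Q}^{<m})$.
\end{lemma}

\begin{proof}
Since $\lfloor\frac{m-1}{a-1}\rfloor=s-1$ and $s$ is minimal, the map $T$ of \eqref{T} is defined for this $m$. By Lemma \ref{compare}, it suffices to show that on $N=S^2\sm P$, with $P\neq\emptyset$, it is bijective on $H_i$ for $i<2m-1$ and onto for $i=2m-1$.

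Put one puncture at infinity, so that $N\subset\bC$, and define $e$ using a ray from $o$ to that puncture, with $e(N)$ missing $\bar\Delta$. Then $e\colon W_n(N)\to W_n^{<m}(N)$ is a homotopy section of the inclusion. By \eqref{thom}, $e_*$ is bijective for $i<2m-1$. For $i=2m-1$ its cokernel is $R$, generated by a small sphere linking $\{x(o)\geq m\}$. As in Proposition \ref{criterion} we have $T_*e_*=e_*t_*^Q$, and $t_*^Q$ is bijective in these degrees for large $n$. It remains to check that $T_*$ is onto on the cokernels.

Let $\Sigma_n=\{x\in\Sym_n(\bC)\mid x(o)<m\}$. The $(m-1)$-jet at $o$ of the monic polynomial with roots $x$ gives a homotopy equivalence $\Sigma_n\to\bC^m\sm\{0\}$. The inclusion $W_n^{<m}(N)\subset\Sigma_n$ takes the linking sphere to a generator of $H_{2m-1}(\Sigma_n)$. It kills the image of $e_*$, because $e(N)$ lies in the complement of the ray, which is a disc in $\bC\sm\{o\}$. So it identifies the cokernel with $H_{2m-1}(\Sigma_n)$.

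After inclusion into $\Sigma_{n+Q}$, the map $T$ is induced by $\Phi(-,b)$, which is homotopic there to $x\mapsto x+b_1+\dots+b_Q$. This multiplies the jet by a fixed unit, so it is a homotopy equivalence $\Sigma_n\to\Sigma_{n+Q}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{sharp}]
Choose a large $Q'$ such that $\binom{Q'}1,\dots,\binom{Q'}\rho$ vanish in $R$, and let $n=m+Q'$. Since $m<k$ we have $W_m=\bP^m$, so $I_m=R$. Proposition \ref{exists} then gives $I_n=R$.

Since $s\geq r$, the discriminant $D_{n+Q}$ contains the variety of cycles dominating $a y_1+\dots+a y_s$ for some points $y_1,\dots,y_s$. By the formula in Lemma \ref{first}, this variety has codimension $m$ and degree $a^s\binom{Q'+Q}s$. In $R$ this degree equals $a^s\binom Qs\neq0$. The cohomology class of the variety vanishes on $W_{n+Q}$, so $a^s\binom Qs$ annihilates $I_{n+Q}$. Hence $I_{n+Q}\neq R$. By \eqref{ses} and Lemma \ref{onto},
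\[|H_{2m-1}(W_{n+Q})|<|H_{2m-1}(W^{<m}_{n+Q})|\leq|H_{2m-1}(W^{<m}_n)|=|H_{2m-1}(W_n)|.\]
Here $2m-1\leq2k-3$ and $n$ is arbitrarily large, which contradicts the hypothesis.
\end{proof}

\end{document}
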